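\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cq}{/\!\!/}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\tr}{tr}

\title[Orbit maps and Euler-Chow series]{Orbit maps and a short proof of
the projective bundle formula for Euler-Chow series}
\author{Claude}
\date{Autonomous unpublished manuscript}

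\begin{document}

\begin{abstract}
Elizondo and Lima-Filho gave a formula for the Euler-Chow series of a
split projective bundle, and a companion formula for $\C^*$-actions with
two fixed components. We derive both from a single lemma on maps whose
fibers are orbits, proved with B\'ezout's inequality. The bundle formula
is obtained over an arbitrary projective base and for cycles of every
dimension. The companion formula needs a hypothesis missing from its
original statement: it holds in all dimensions exactly when the action
is semifree, and it fails on the quadric threefold. We also prove a
corrected formula under the original hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Little is known about the topology of an individual Chow variety, but
Euler characteristics of Chow varieties can often be computed when they
are taken all together. Two classical cases show the pattern. For a
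connected projective variety $X$, Macdonald \cite{Mac} found that the
Euler characteristics of the symmetric products have generating function
$(1-t)^{-\chi(X)}$. For $p$-cycles on $\Pp^n$, graded by degree, Lawson
and Yau \cite{LY} obtained $(1-t)^{-\binom{n+1}{p+1}}$.

In general, let $\cC_p(X)$ be the monoid of effective $p$-cycles on $X$,
and let $\cC_{p,\alpha}(X)$ be its connected components, indexed by
$\alpha\in\Pi_p(X)=\pi_0(\cC_p(X))$. The $p$-th {\em Euler-Chow series}
is
$$
E_p(X)=\sum_{\alpha\in\Pi_p(X)}\chi\bigl(\cC_{p,\alpha}(X)\bigr)\,t^\alpha .
$$
Toric varieties were treated by Elizondo \cite{El}. The two main theorems
of Elizondo and Lima-Filho \cite{EL} concern a variety $X$ with two
disjoint subvarieties $X_1,X_2$, and a variety $Y$ parametrizing curves
which join them. Sweeping out a cycle on $Y$ by these curves gives a
{\em trace map} $\tr:\cC_{p-1}(Y)\to\cC_p(X)$. Together with the
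inclusions of $X_1$ and $X_2$ it induces a morphism
$$
\Psi_p:\Pi_{p-1}(Y)\times\Pi_p(X_1)\times\Pi_p(X_2)\longrightarrow\Pi_p(X),
$$
and both theorems assert that
\begin{equation}
\label{eq:main}
E_p(X)={\Psi_p}_\sharp\bigl(E_{p-1}(Y)\odot E_p(X_1)\odot E_p(X_2)\bigr);
\end{equation}
cf.\ Section \ref{sec:prelim} for the notation. The first of them,
\cite[Theorem 4.1]{EL}, is the following. (We use the numbering of the
arXiv version, where it is stated for $W$ connected and
$p<\operatorname{rk}\cE_1+\operatorname{rk}\cE_2$.)

\medskip
\noindent{\bf Theorem \ref{thm:bundle}.}\ {\it
For vector bundles $\cE_1,\cE_2$ on a projective variety $W$, put
$X=\Pp(\cE_1\oplus\cE_2)$, $X_i=\Pp(\cE_i)$ and $Y=X_1\times_WX_2$. Then
$\Psi_p$ has finite fibers and \eqref{eq:main} holds, for every
$p\geq0$.}
\medskip

The second, \cite[Theorem 5.5]{EL}, asserts \eqref{eq:main} for every
$\C^*$-action on a smooth projective variety with two fixed components,
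$Y$ being the Chow quotient $X\cq\C^*$. {\em In that generality it is
false}: for lines on the quadric threefold the two sides of
\eqref{eq:main} give $4$ and $2$; cf.\ Example \ref{ex:quadric}. Call an
action {\em semifree} if, after dividing by the subgroup which acts
trivially, it is free outside its fixed point set.

\medskip
\noindent{\bf Theorem \ref{thm:cq}.}\ {\it
Suppose that $\C^*$ acts semifreely on a smooth irreducible projective
variety $X$, with exactly two fixed components $X_1,X_2$. Then
\eqref{eq:main} holds with $Y=X\cq\C^*$, for every $p\geq0$.}
\medskip

Nothing more is true: for every other action \eqref{eq:main} fails for
some $p$; cf.\ Corollary \ref{cor:converse}. Theorem \ref{thm:general}
gives a formula which is valid for all of them.

As in \cite{LY} and \cite{EL}, we count invariant cycles. The
simplification lies in how these are identified. The proof of the bundle
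formula in \cite{EL} analyzes proper transforms on a blow-up, and then
needs a lemma on countable disjoint unions of varieties
\cite[Lemma 4.4]{EL} to turn a bijection into a homeomorphism. The second
theorem has a separate proof, which also uses the Bia{\l}ynicki-Birula
decomposition and an injectivity criterion for the trace
\cite[Proposition 5.4]{EL}. Later versions of the bundle formula, by Hu
\cite{Hu} over other fields and by Elizondo and Escobedo \cite{EE} for
more summands, follow the argument of \cite{EL}.

We use none of these tools. In both cases there is an explicit polynomial
map from the non-fixed points of $X$ onto $Y$ whose fibers are the
orbits. Such a map matches invariant subvarieties of $X$ with
subvarieties of $Y$, and B\'ezout's inequality bounds the degree of the
latter by a multiple of the degree of the former. Only finitely many Chow
varieties then contribute to each coefficient, and compactness finishes
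the proof. For bundles the map is simply $v_1+v_2\mapsto v_1\otimes v_2$;
for Chow quotients it is a resultant.

Section \ref{sec:prelim} fixes notation and lists the standard facts we
use. Section \ref{sec:orbit} contains the argument common to both
theorems, and Sections \ref{sec:proj} and \ref{sec:cq} write down the two
maps. Section \ref{sec:finite}, which is not needed for either theorem,
treats actions that are not semifree and gives examples.

\section{Preliminaries}
\label{sec:prelim}

Varieties are complex and reduced, and may be reducible. We write
$\Pp(\cE)$ for the bundle of lines in $\cE$, set $\cC_{-1}=\{0\}$, and
put $\T=\C^*$. An action of $\T$ on $X\subset\Pp^n$ is {\em linear} if it
is the restriction of a diagonal action on $\Pp^n$.

The exterior product $f\odot g$ of two series has coefficient
$f_\beta g_\gamma$ at $(\beta,\gamma)$. If $\Psi$ is a monoid morphism
with finite fibers, then $\Psi_\sharp$ is the substitution
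$t^\beta\mapsto t^{\Psi(\beta)}$. Thus \eqref{eq:main} says that, for
every $\alpha$,
\begin{equation}
\label{eq:coeff}
\chi\bigl(\cC_{p,\alpha}(X)\bigr)=
\sum_{\Psi_p(\beta,\gamma_1,\gamma_2)=\alpha}
\chi\bigl(\cC_{p-1,\beta}(Y)\times\cC_{p,\gamma_1}(X_1)
\times\cC_{p,\gamma_2}(X_2)\bigr).
\end{equation}

\begin{properties}\label{props}\hfill
\begin{enumerate}
\item The Chow forms of the effective $p$-cycles of a given degree on
$X\subset\Pp^n$ form a projective variety, and addition of cycles is
multiplication of forms. The resulting topology on $\cC_p(X)$ does not
depend on the embedding. Proper push-forward and flat pull-back are
continuous; cf.\ \cite{Ho}, \cite{Fr}.
\item The Euler characteristic of varieties is additive over finite
partitions into locally closed subvarieties, multiplicative in fiber
bundles, and preserved by bijective morphisms.
\item ({\em B\'ezout's inequality}.) An irreducible $A\subset\Pp^n$ meets
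$s$ hypersurfaces of degree $e$ in a set with at most $e^s\deg A$
irreducible components. Indeed, each cut multiplies the sum of the
degrees of the components by at most $e$; cf.\
\cite[Example 12.3.1]{Fu}.
\end{enumerate}
\end{properties}

The next fact is due to Bia{\l}ynicki-Birula \cite{BB}; see also
\cite{LY}.

\begin{lemma}
\label{lem:fixed}
If $\T$ acts linearly on a locally closed $K\subset\Pp^n$, then
$\chi(K)=\chi(K^\T)$.
\end{lemma}

\begin{proof}
Partition $K-K^\T$ according to which coordinates vanish. On each piece,
some ratio of coordinates is a map $f$ to $\C^*$ with
$f(\lambda x)=\lambda^kf(x)$ and $k\neq0$. Local $k$-th roots trivialize
$f$, so the piece is a fiber bundle over $\C^*$ and has Euler
characteristic zero.
\end{proof}

A linear action on $X$ induces a linear action on Chow forms. Since $\T$
is connected, it preserves each $\cC_{p,\alpha}(X)$, and the irreducible
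components of an invariant set or cycle are invariant.

\section{Orbit maps and invariant cycles}
\label{sec:orbit}

Let $\T$ act linearly on a projective variety $X\subset\Pp^n$, and put
$U=X-X^\T$.

\begin{definition}
An {\em orbit map} of degree $e$ is a surjection $q:U\to Y$ onto a
projective variety $Y\subset\Pp^r$, given by forms of degree $e$ with no
common zero in $U$, whose fibers are the orbits.
\end{definition}

\begin{lemma}
\label{lem:key}
Let $q$ be an orbit map of degree $e$. The rule
$A\mapsto\overline{q(A\cap U)}$ is a bijection from the invariant
irreducible subvarieties of $X$ which meet $U$ to the irreducible
subvarieties of $Y$. Its inverse $Z\mapsto\tZ$ satisfies
\begin{equation}
\label{eq:bound}
\dim\tZ=\dim Z+1,\qquad \deg Z\leq e^{\dim Z}\deg\tZ .
\end{equation}
\end{lemma}

\begin{proof}
Given $Z$, some component of $q^{-1}(Z)$ dominates it, and the closure of
that component is sent to $Z$. Now let $A$ be any subvariety sent to $Z$.
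By Chevalley's theorem $q(A\cap U)$ contains every sufficiently small
dense open set $Z^o\subset Z$. As $A$ is invariant, it contains
$q^{-1}(Z^o)$, as a dense open subset. So $Z$ determines $A$, and
$\dim A=\dim Z+1$.

Put $s=\dim Z$. Then $s$ general hyperplanes cut $Z$ in $\deg Z$ distinct
points, all in $Z^o$. They pull back to $s$ hypersurfaces of degree $e$
which cut $A\cap U$ in exactly $\deg Z$ orbits. These hypersurfaces
therefore cut $A$ in at least $\deg Z$ components, and B\'ezout's
inequality applies.
\end{proof}

\begin{proposition}
\label{prop:count}
Let $q:U\to Y$ be an orbit map, and let $X^\T$ be the disjoint union of
closed subvarieties $X_1,X_2$. Suppose that
$\tr:\cC_{p-1}(Y)\to\cC_p(X)$ is a continuous monoid morphism with
$\tr(Z)=\tZ$ for all irreducible $Z$. Then $\Psi_p$ has finite fibers and
\eqref{eq:main} holds.
\end{proposition}

\begin{proof}
By definition $\Psi_p$ is induced by the continuous morphism
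$$
\phi:\cC_{p-1}(Y)\times\cC_p(X_1)\times\cC_p(X_2)\to\cC_p(X)^\T,\qquad
\phi(a,c_1,c_2)=\tr(a)+c_1+c_2 .
$$
Both monoids are free, and by Lemma \ref{lem:key} $\phi$ matches their
generators. Hence $\phi$ is a bijection. The preimage of
$\cC_{p,\alpha}(X)^\T$ is the disjoint union of the products appearing in
\eqref{eq:coeff}. On it the degrees of $a,c_1,c_2$ are bounded, by
\eqref{eq:bound}. So the union is finite and compact, and $\phi$ maps it
homeomorphically onto $\cC_{p,\alpha}(X)^\T$. Lemma \ref{lem:fixed} now
gives \eqref{eq:coeff}.
\end{proof}

\section{The projective bundle formula}
\label{sec:proj}

\begin{theorem}
\label{thm:bundle}
For vector bundles $\cE_1,\cE_2$ on a projective variety $W$, put
$X=\Pp(\cE_1\oplus\cE_2)$, $X_i=\Pp(\cE_i)$ and $Y=X_1\times_WX_2$. Then
$\Psi_p$ has finite fibers and \eqref{eq:main} holds, for every $p\geq0$.
\end{theorem}

The trace map in this statement is that of \cite[Definition 4.3]{EL}. Let
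$\pi:Q\to Y$ be the $\Pp^1$-bundle with fiber $\Pp(\ell_1\oplus\ell_2)$
over $(\ell_1,\ell_2)$, and let $b:Q\to X$ include each fiber as a line
of $X$. Then $\tr=b_*\pi^*$, which is continuous by Properties
\ref{props}(1).

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Choose a line bundle $H$ on $W$ such that $\cO_X(1)\otimes H$ is very
ample. Its sections embed $X$ in $\Pp(V_1\oplus V_2)$, where
$V_i=H^0(W,\cE_i^*\otimes H)^*$, by means of linear injections of the
fibers of $\cE_i$ into $V_i$. Let $\T$ scale $V_2$, so that
$X^\T=X_1\amalg X_2$, and embed $Y\subset X_1\times X_2$ in
$\Pp(V_1\otimes V_2)$ by the Segre map. The fiber of
$$
q:U\to Y,\qquad [v_1+v_2]\mapsto[v_1\otimes v_2]
$$
over $(\ell_1,\ell_2)$ is the line $\Pp(\ell_1\oplus\ell_2)$ minus its
two fixed points, a single orbit. So $q$ is an orbit map of degree $2$.
Over $U$ the map $b$ has the inverse $x\mapsto(q(x),x)$. Hence it sends
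the irreducible variety $\pi^{-1}(Z)$ birationally onto $\tZ$, that is,
$\tr(Z)=\tZ$. Apply Proposition \ref{prop:count}.
\end{proof}

\section{Chow quotients}
\label{sec:cq}

From now on $\T$ acts on a smooth irreducible projective variety $X$, and
$X^\T$ has exactly two connected components $X_1,X_2$. Dividing by the
kernel, which changes no orbit, we assume the action effective.

The {\em Chow quotient} $X\cq\T$ is the weak normalization of the closure
$Y\subset\cC_1(X)$ of the set of general orbit closures; cf.\ \cite{KSZ},
\cite[Definition 5.2]{EL}. The map $X\cq\T\to Y$ is finite and bijective.
Push-forward along it is a continuous bijection of Chow monoids which
preserves degrees with respect to $\cO_Y(1)$ and its ample pull-back, and
is therefore a homeomorphism. So we may work with $Y$ itself.

The trace is that of Friedlander and Lawson \cite[7.1]{FL}. For
irreducible $Z\subset Y$, let $\Gamma_Z$ be the cycle on $Z\times X$
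whose components dominate $Z$ and whose fiber over a general $y\in Z$ is
the cycle $y$. Then $\tr(Z)$ is the push-forward of $\Gamma_Z$ to $X$.
They show that this defines a continuous monoid morphism, which is what
allows one to define $\Psi_p$.

\begin{theorem}
\label{thm:cq}
If the action is semifree, then $\Psi_p$ has finite fibers and
\eqref{eq:main} holds, for every $p\geq0$.
\end{theorem}

The following lemma does not assume the action semifree. For $x\in U$,
let $m(x)$ be the order of its stabilizer.

\begin{lemma}
\label{lem:cq}
In a suitable embedding of $X$, the rule $q(x)=m(x)\cdot\overline{\T x}$
defines an orbit map $q:U\to Y$, which sends closed invariant subsets of
$U$ to closed subsets of $Y$. Moreover $\tr(Z)=m(Z)\cdot\tZ$, where
$m(Z)$ is the general value of $m$ on $\tZ$.
\end{lemma}

\begin{proof}
Since $X$ is normal, it has an embedding in some $\Pp(V)$ in which the
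action is linear \cite[Corollary 1.6]{MFK}. Write $v=\sum v_i$ for the
decomposition of a vector into weight components. If $[v]\in U$, the
lowest and highest nonzero components of $v$ represent the two limits of
its orbit. They are fixed points of $X$, of different weights. Each
$X_j$, being connected, has a single weight. After shifting the weights,
we thus have an integer $d>0$ such that every $x=[v]\in U$ satisfies
$$
v=v_0+v_1+\dots+v_d,\qquad v_0\neq0,\quad v_d\neq0 .
$$

Consequently $v(\mu,\lambda)=\sum\mu^{d-i}\lambda^iv_i$ defines a
morphism $\Pp^1\to\overline{\T x}$ of degree $m(x)$, and the cycle $q(x)$
has degree $d$. For linear forms $\xi,\eta$ on $V$, the resultant
$$
\operatorname{Res}\bigl(\xi(v(\mu,\lambda)),\ \eta(v(\mu,\lambda))\bigr)
$$
vanishes exactly when $\overline{\T x}$ meets $\{\xi=\eta=0\}$, and has
degree $d$ in $\xi$. It is therefore the Chow form of $q(x)$. Its
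coefficients are forms of degree $2d$ in $v$, and the fibers of $q$ are
plainly the orbits.

Choose a norm on $V$. The compact set
$S=\{[v]\in X:\|v_0\|=\|v_d\|\}$ lies in $U$ and meets every orbit there.
For a closed invariant $A\subset U$, the set $q(A)=q(A\cap S)$ is thus
compact and constructible, hence Zariski closed.

We have $m\leq d$, and the set where $k$ divides $m$ is closed, being the
fixed set of the $k$-th roots of unity. So $m$ is generically constant on
every irreducible subvariety of $U$, and its general value on $U$ is $1$,
by effectiveness. The general orbit closures are therefore dense in the
closed set $q(U)$, that is, $q(U)=Y$.

Finally, let $G\subset Z\times X$ be the closure of the graph of $q$ on
$\tZ\cap U$. Its general fiber over $Z$ is the corresponding orbit
closure, with multiplicity one since we are in characteristic zero. Hence
$\Gamma_Z=m(Z)\cdot G$, and $G$ projects birationally onto $\tZ$.
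\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cq}]
Here $m\equiv1$, so Lemma \ref{lem:cq} supplies the hypotheses of
Proposition \ref{prop:count}.
\end{proof}

\begin{remark}
Smoothness served only to make the action linear. The resultant
description of the Chow form of a parametrized curve is classical, and
$S$ imitates a level set of the moment map. For $d=1$ the resultant
reduces to the map used in Section \ref{sec:proj}.
\end{remark}

\section{Actions with finite stabilizers}
\label{sec:finite}

We keep the notation of Section \ref{sec:cq}, and put
$$
N=\{x\in U: m(x)>1\},\qquad X'=X^\T\cup N,\qquad Y'=q(N).
$$
The sets $X'$ and $Y'$ are closed; cf.\ Lemma \ref{lem:cq} and its proof.
By that lemma and \eqref{eq:bound}, $\tr$ is a proper map. So we may
regard all the series below as series over $\Pi_p(X)$, pushing them
forward along $\tr$ or along an inclusion. Push-forward respects
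products, and the right side of \eqref{eq:main} becomes
$E_{p-1}(Y)E_p(X_1)E_p(X_2)$. Each of these series has constant term $1$,
and so is invertible.

\begin{theorem}
\label{thm:general}
For every action as in Section \ref{sec:cq} and every $p\geq0$,
$$
E_p(X)=E_p(X')\cdot\frac{E_{p-1}(Y)}{E_{p-1}(Y')} .
$$
\end{theorem}

\begin{proof}
For a closed subvariety $B'$ of a projective variety $B$, let
$\cC_k(B,B')$ be the set of cycles with no component in $B'$. It is
Zariski open, since in each degree its complement is a finite union of
images of addition maps. Let $E_k(B,B')$ be its series of Euler
characteristics. Addition $\cC_k(B')\times\cC_k(B,B')\to\cC_k(B)$ is a
bijective morphism, whence
\begin{equation}
\label{eq:loc}
E_k(B)=E_k(B')\,E_k(B,B').
\end{equation}
This is the localization formula of Elizondo and Kimura \cite[\S3]{EK}.

If $Z\subset Y'$ then $\tZ\subset X'$. Otherwise $\tZ\not\subset X'$ and
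$m(Z)=1$. By Lemmas \ref{lem:key} and \ref{lem:cq}, the preimage of
$\cC_p(X,X')^\T$ under $\tr$ is therefore $\cC_{p-1}(Y,Y')$, and $\tr$ is
a bijection between these two spaces. It is proper, hence a
homeomorphism. Lemma \ref{lem:fixed} gives
$E_p(X,X')=E_{p-1}(Y,Y')$, and we conclude by applying \eqref{eq:loc} to
both pairs.
\end{proof}

\begin{corollary}
\label{cor:converse}
If the action is not semifree, then \eqref{eq:main} fails for $p=\dim N$.
\end{corollary}

\begin{proof}
For this $p$ we have $\dim Y'=p-1$. Let $Z_1,\dots,Z_k$ be the components
of $Y'$ of that dimension, and put $m_j=m(Z_j)\geq2$ and
$\tau_j=t^{[\tZ_j]}$. The $\tZ_j$ are the only irreducible
$p$-dimensional subvarieties of $X'$ not contained in $X^\T$. Thus, by
\eqref{eq:loc},
$$
E_p(X')=E_p(X_1)E_p(X_2)\prod_j\frac1{1-\tau_j},\qquad
E_{p-1}(Y')=\prod_j\frac1{1-\tau_j^{m_j}} .
$$
By Theorem \ref{thm:general}, $E_p(X)$ is the right side of
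\eqref{eq:main} multiplied by
$\prod_j(1+\tau_j+\dots+\tau_j^{m_j-1})\neq1$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\T$ act on a Grassmannian by scaling one coordinate of the
underlying vector space. The Pl\"ucker coordinates have weights $0$ and
$1$, so the action is semifree. Hence Theorem \ref{thm:cq} covers the
application to Grassmannians made in \cite[\S5]{EL}.
\end{example}

\begin{example}
\label{ex:quadric}
Let $X\subset\Pp^4$ be the smooth quadric $x_0y_0+x_1y_1=z^2$, with the
action
$$
\lambda\cdot[x:z:y]=[x:\lambda z:\lambda^2y].
$$
As a circle action with two fixed components which is not semifree, it
appears in Li and Tolman \cite[\S1]{LT}. The fixed components are the
lines $X_1=\{z=y=0\}$ and $X_2=\{x=z=0\}$. The orbit closures are conics
where $z\neq0$, and lines where $z=0$.

Take $p=1$. The lines on $X$ are parametrized by $\Pp^3$, so their class
has coefficient $4$ in $E_1(X)$. Every point of the Chow quotient is a
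cycle of degree $2$. On the right side of \eqref{eq:main}, only $X_1$ and
$X_2$ can therefore contribute to this class, and its coefficient is $2$.
Theorem \ref{thm:general} gives the correct value, since $X'=\{z=0\}$ is
a smooth quadric surface, whose lines form two copies of $\Pp^1$.

The step which fails in the proof of \cite[Theorem 5.5]{EL} is the claim
that all non-fixed points lie in the stratum of general orbit type.
\end{example}

\begin{thebibliography}{MFK}

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, {\em On fixed point schemes of
actions of multiplicative and additive groups}, Topology {\bf 12} (1973),
99--103.

\bibitem[El]{El} E.~J. Elizondo, {\em The Euler series of restricted Chow
varieties}, Compositio Math. {\bf 94} (1994), 297--310.

\bibitem[EE]{EE} E.~J. Elizondo and E.~Escobedo, {\em Euler-Chow series
for scrolls and ruled surfaces}, arXiv:1911.09028.

\bibitem[EK]{EK} E.~J. Elizondo and S.~Kimura, {\em Rationality of
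motivic Chow series modulo $\mathbb{A}^1$-homotopy}, Adv. Math. {\bf 230}
(2012), 876--893.

\bibitem[EL]{EL} E.~J. Elizondo and P.~Lima-Filho, {\em Chow quotients
and projective bundle formulas for Euler-Chow series}, J. Algebraic Geom.
{\bf 7} (1998), 695--729; arXiv:math/9804012.

\bibitem[Fr]{Fr} E.~M. Friedlander, {\em Algebraic cycles, Chow
varieties, and Lawson homology}, Compositio Math. {\bf 77} (1991),
55--93.

\bibitem[FL]{FL} E.~M. Friedlander and H.~B. Lawson, Jr., {\em A theory
of algebraic cocycles}, Ann. of Math. (2) {\bf 136} (1992), 361--428.

\bibitem[Fu]{Fu} W.~Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem[Ho]{Ho} W.~L. Hoyt, {\em On the Chow bunches for different
projective embeddings of a complete variety}, Amer. J. Math. {\bf 88}
(1966), 273--278.

\bibitem[Hu]{Hu} W.~Hu, {\em On additive invariants of actions of
additive and multiplicative groups}, arXiv:0912.0563.

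\bibitem[KSZ]{KSZ} M.~M. Kapranov, B.~Sturmfels and A.~V. Zelevinsky,
{\em Quotients of toric varieties}, Math. Ann. {\bf 290} (1991),
643--655.

\bibitem[LY]{LY} H.~B. Lawson, Jr. and S.~S.-T. Yau, {\em Holomorphic
symmetries}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20} (1987), 557--577.

\bibitem[LT]{LT} H.~Li and S.~Tolman, {\em Hamiltonian circle actions
with minimal fixed sets}, arXiv:0905.4049.

\bibitem[Mac]{Mac} I.~G. Macdonald, {\em The Poincar\'e polynomial of a
symmetric product}, Proc. Cambridge Philos. Soc. {\bf 58} (1962),
563--568.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, {\em Geometric
invariant theory}, third edition, Springer, 1994.

\end{thebibliography}

\end{document}
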